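% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\hsize=5.7in
\vsize=7.6in
\def\no{\noindent}
\def\qed{\ \vrule height4pt width3pt depth2pt}
\def\O{{\cal O}}
\def\N{{\bf N}}

\centerline{\bf Weierstrass Weight of a Gorenstein Singularity, One Branch at a Time}
\bigskip

Let $P$ be a singular point of an integral projective Gorenstein curve $X$, defined over an algebraically closed field $k$ of characteristic zero. C. Widland and R.F. Lax [10] attached a Weierstrass weight to $P$, and A. Garcia and Lax [4, Theorem (4.17)] determined it when $P$ has two branches. Their proof builds a basis of dualizing differentials adapted to both branches at once. It uses F. Delgado's symmetry theorem [2] for the semigroup of values in $\N\times\N$, the sums of the coordinates of the maximal points of that semigroup, a Riemann-Roch theorem for zero-dimensional subschemes, and an inductive elimination. We give a proof that needs none of these. A change of basis only multiplies the wronskian by a constant, so each branch may be treated by itself.

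The first section fixes notation and writes the weight as a sum over the branches. This reduction is well known; see [4, Proposition (1.6)], L. Gatto [6], and E. Esteves and P. Nogueira [3, \S5].

The second section contains the computation, which is the same for any number of branches. On each branch we split the orders of the dualizing differentials at the conductor, as Garcia and Lax do for a unibranch point [4, Theorem (3.4)]. The orders below the conductor come from the classical existence theorem for differentials with given principal parts. (On the poles of dualizing differentials, see M. Rosenlicht [7] and K.-O. St\"ohr [9].) We then read the weight as a number of pairs, a familiar device for numerical semigroups (cf. [1, \S1]).

In the third section we specialize to two branches, check that our terms agree with those of [4], and obtain the theorem as stated there. Garcia and Lax returned to the subject in [5]. We have not had access to that article and cannot compare its arguments with ours; no novelty is claimed for the formula with more than two branches.

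\medskip
\no{\bf 1.} Write $g$ for the arithmetic genus of $X$, $\O$ for the local ring at $P$, and $\tilde\O$ for its normalization, and put $\delta=\dim\tilde\O/\O$. Normalizing $X$ at $P$ alone gives a curve $Y$ of arithmetic genus $g-\delta$. Let $Q_1,\dots,Q_r$ be its points over $P$, and let $\nu_i$ denote the order at $Q_i$ of a rational function or differential. By the approximation theorem, there are rational functions with arbitrarily prescribed orders at these points. We often use the following elementary fact: if $\nu_i$ is bounded below on a vector space of functions or differentials, then the codimension of the subspace $\{\nu_i\ge n\}$ is the number of values less than $n$ that $\nu_i$ takes on the space.

The facts we need about the dualizing sheaf $\omega$ of $X$ are in [8, Chapter IV]. The space $\Omega=H^0(X,\omega)$ has dimension $g$. A rational differential $\sigma$ lies in $\omega_P$ if and only if
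$$\sum_{i=1}^r\hbox{Res}_{Q_i}(f\sigma)=0\quad\hbox{for every }f\in\O,\eqno{(1)}$$
and likewise at the other points of $X$. In particular, a differential with no pole over a point is dualizing at that point. Since $X$ is Gorenstein, $\omega_P=\O\tau$ for some $\tau$. Put $\xi_i=-\nu_i(\tau)$. The rational functions $f$ with $\nu_i(f)\ge\xi_i$ for all $i$ form the conductor $C\subseteq\O$, and
$$\dim\tilde\O/C=\xi_1+\cdots+\xi_r=2\delta.\eqno{(2)}$$

Let $S_i=\nu_i(\O\setminus\{0\})$ be the semigroup of the $i$-th branch. Its gaps, the elements of $\N\setminus S_i$, are all less than $\xi_i$, because $C\subseteq\O$. Let $\delta_i$ be their number. If they are $l_1<\cdots<l_{\delta_i}$, then the weight of $S_i$ is $wt(S_i)=\sum_j(l_j-j)$.

Choose a rational function $t$ with $\nu_i(t)=1$ for all $i$, and write $\tau=dt/h$, so that $\nu_i(h)=\xi_i$. Let $f_1\tau,\dots,f_g\tau$ be a basis of $\Omega$, and let $W_t$ denote the ordinary wronskian with respect to $t$. The Weierstrass weight of $P$ is defined ([10], [4, \S1]) by
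$$W_X(P)=\dim\O/w\O,\quad\hbox{where}\quad w=h^{g(g-1)/2}\,W_t(f_1,\dots,f_g)\in\O.$$

\no{\bf (1.1) Definition.} For a finite set $A=\{a_0<\cdots<a_{n-1}\}\subset\N$, put
$$e(A)=\sum_{j=0}^{n-1}(a_j-j)=\#\{(l,a): l\in\N\setminus A,\ a\in A,\ l<a\}.$$
The two expressions agree because exactly $a_j-j$ elements of $\N\setminus A$ precede $a_j$.
\medskip

Suppose $A$ is the set of orders at $Q_i$ of a finite-dimensional space of functions regular there. The space has a basis with expansions $t^{a_j}+\cdots$, and the wronskian of this basis has leading term $\prod_{j<m}(a_m-a_j)\,t^{e(A)}$, by Vandermonde's formula. The coefficient is nonzero in characteristic zero. Hence the wronskian of every basis has order $e(A)$ at $Q_i$.

\medskip
\no{\bf (1.2) Definitions.} Let $V_i$ be the space of all $\sigma\in\Omega$ that have no pole at $Q_i$, and put
$$A_i=\{\nu_i(\sigma/\tau):0\ne\sigma\in\Omega\},\qquad E_i=\{\nu_i(\sigma):0\ne\sigma\in V_i\}.$$
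Thus $A_i$ has $g$ elements. The Weierstrass weight of $V_i$ at the smooth point $Q_i$ is $W_{V_i}(Q_i)=e(E_i)$; it is $0$ when $V_i=0$.

\proclaim{(1.3) Lemma}. $W_X(P)=\delta g(g-1)+\sum_{i=1}^r e(A_i)$.

\no{\bf Proof.} Computing $\dim\tilde\O/w\O$ through $\O$ and through $w\tilde\O$ gives
$$\delta+\dim\O/w\O=\dim\tilde\O/w\tilde\O+\delta,$$
so $W_X(P)=\sum_i\nu_i(w)$. Now $\nu_i(w)=\xi_i\,g(g-1)/2+e(A_i)$, and (2) applies.\qed

\medskip
\goodbreak
\no{\bf 2.} We now determine the sets $A_i$, one branch at a time.

\proclaim{(2.1) Lemma}. $A_i=\{s\in S_i:s<\xi_i\}\cup(\xi_i+E_i)$.

\no{\bf Proof.} Since $\nu_i(\sigma/\tau)=\xi_i+\nu_i(\sigma)$, the elements of $A_i$ that are at least $\xi_i$ form the set $\xi_i+E_i$. Also $A_i\subseteq S_i$, since $\Omega\subseteq\O\tau$. It remains to show that $\nu_i(f)\in A_i$ whenever $f\in\O$ and $\nu_i(f)<\xi_i$.

On a smooth projective curve, any finite set of principal parts whose residues add up to zero belongs to a differential with no other poles. (For a divisor $D>0$, Riemann-Roch gives $h^0(K+D)-h^0(K)=\deg D-1$, where $K$ is a canonical divisor. So the residue theorem is the only constraint.) By (1), the residues of $f\tau$ at $Q_1,\dots,Q_r$ add up to zero. Hence the normalization of $X$ carries a differential $\sigma$ with the same principal parts as $f\tau$ at these points and with no other poles.

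Both $f\tau$ and $\sigma-f\tau$ lie in $\omega_P$, and $\sigma$ has no pole over any other point of $X$, so $\sigma\in\Omega$. As $f\tau$ has a pole at $Q_i$, we have $\nu_i(\sigma)=\nu_i(f\tau)$. Therefore $\nu_i(f)=\nu_i(\sigma/\tau)\in A_i$.\qed

\proclaim{(2.2) Theorem}. For any number $r$ of branches,
$$W_X(P)=\delta g(g-1)+\sum_{i=1}^r\bigl(\delta_i(g-1)-wt(S_i)+W_{V_i}(Q_i)\bigr).$$

\no{\bf Proof.} We use Lemma (2.1) to count the pairs $(l,a)$ that make up $e(A_i)$. Those with $l\ge\xi_i$ are the translates by $\xi_i$ of the pairs that make up $e(E_i)$, so there are $W_{V_i}(Q_i)$ of them. In the others, $l$ is one of the gaps $l_1<\cdots<l_{\delta_i}$ of $S_i$. Of the $g$ elements of $A_i$, exactly $l_j-(j-1)$ are smaller than $l_j$, so $(g-1)-(l_j-j)$ are larger. Summing over $j$, we get
$$e(A_i)=\delta_i(g-1)-wt(S_i)+W_{V_i}(Q_i).$$
Substitute this in Lemma (1.3).\qed
\medskip

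If $r=1$, then $\delta_1=\delta$ and $V_1=H^0(Y,\omega_Y)$, and we recover the unibranch formula [4, Theorem (3.4)].

\medskip
\goodbreak
\no{\bf 3.} From here on, $r=2$. In [4] the weight is expressed through the number of maximal points of
$$S=\{(\nu_1(f),\nu_2(f)):0\ne f\in\O\},$$
and the systems $V_1$ and $V_2$ are given by generators. The next two lemmas serve only to translate Theorem (2.2) into those terms.

\medskip
\no{\bf (3.1) Definition.} A point $(x,y)\in S$ is {\it maximal\/} if $S$ contains no $(x',y)$ with $x'>x$ and no $(x,y')$ with $y'>y$. The number of maximal points is denoted by $I$.

\proclaim{(3.2) Lemma}. $I=\delta-\delta_1-\delta_2$.

\no{\bf Proof.} Put $J=\{f\in\O:\nu_1(f)\ge\xi_1\}$ and $M=S_2\setminus\nu_2(J\setminus\{0\})$. Since $C\subseteq J$, the elements of $M$ are less than $\xi_2$. Counting values of $\nu_1$ on $\O$ and of $\nu_2$ on $J$, we find
$$\dim\O/J=\xi_1-\delta_1,\qquad\dim J/C=\xi_2-\delta_2-\#M.$$
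These add up to $\dim\O/C=\xi_1+\xi_2-\delta$, so $\#M=\delta-\delta_1-\delta_2$. Distinct maximal points have distinct second coordinates, and we show that these coordinates form the set $M$.

Let $(x,y)$ be maximal. Then $x<\xi_1$, since otherwise $C$ would supply the points $(x,y')$ for all $y'\ge\xi_2$. As $S$ contains no $(x',y)$ with $x'>x$, it follows that $y\in M$.

Conversely, let $y\in M$. Every $f\in\O$ with $\nu_2(f)=y$ has $\nu_1(f)<\xi_1$, so we may choose one with $x=\nu_1(f)$ largest. If some $f'\in\O$ had $\nu_1(f')=x$ and $\nu_2(f')>y$, then for a suitable $c\in k$ we would have $\nu_1(f-cf')>x$ and $\nu_2(f-cf')=y$, against the choice of $f$. So $(x,y)$ is maximal.\qed

\proclaim{(3.3) Lemma}. For each gap $l$ of $S_2$ there is an $\eta_l\in\Omega$ with no pole at $Q_1$ and a pole of order $l+1$ at $Q_2$. However the $\eta_l$ are chosen, they span $V_1$ together with $H^0(Y,\omega_Y)$. The same holds with the two branches interchanged.

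\no{\bf Proof.} Suppose $\sigma\in V_1$ has a pole of order $l+1$ at $Q_2$. If $l=\nu_2(f)$ with $f\in\O$, then $f\sigma$ is regular at $Q_1$ and has a simple pole at $Q_2$, contrary to (1). So $l$ is a gap of $S_2$. The elements of $V_1$ with no pole at $Q_2$ form the space $H^0(Y,\omega_Y)$, of dimension $g-\delta$. Hence
$$\dim V_1\le g-\delta+\delta_2,$$
with equality exactly when every gap occurs. Likewise $\dim V_2\le g-\delta+\delta_1$. But Lemma (2.1) gives $\dim V_i=\#E_i=g-\xi_i+\delta_i$, so by (2)
$$\dim V_1+\dim V_2=2g-2\delta+\delta_1+\delta_2.$$
Both inequalities are therefore equalities, and the $\eta_l$ exist. Having distinct pole orders, they are independent modulo $H^0(Y,\omega_Y)$, so they give a basis of the quotient $V_1/H^0(Y,\omega_Y)$.\qed
\medskip

The generators in Lemma (3.3) are those used to define $V_1$ and $V_2$ in [4]. There $V_1$ is a linear system in a twist of $\omega_Y$ by a multiple of $Q_2$. The twist changes nothing near $Q_1$, so the weight $W_{V_1}(Q_1)$ of [4] is that of (1.2), and similarly for $W_{V_2}(Q_2)$. We arrive at [4, Theorem (4.17)].

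\proclaim{(3.4) Theorem (Garcia-Lax)}. Let $X$ be an integral projective Gorenstein curve of arithmetic genus $g$ over an algebraically closed field of characteristic zero. At a point $P$ with exactly two branches,
$$W_X(P)=\delta(g-1)(g+1)-I(g-1)-wt(S_1)-wt(S_2)+W_{V_1}(Q_1)+W_{V_2}(Q_2).$$

\no{\bf Proof.} Take $r=2$ in Theorem (2.2), and replace $\delta_1+\delta_2$ by $\delta-I$, using Lemma (3.2).\qed

\medskip
\no{\bf (3.5) Example.} On the projective line with coordinate $z$, take $Q_1=0$ and $Q_2=\infty$. Let $\O$ be the ring of rational functions regular at both points whose expansions $\sum a_nz^n$ and $\sum b_nz^{-n}$ satisfy
$$a_0=b_0,\qquad a_1=0,\qquad a_3=b_1.$$
This defines a rational Gorenstein curve with a single singular point $P$ and with $g=\delta=3$. A basis of $\Omega$ is $\tau=(1+z^4)\,dz/z^4$, $dz/z^2$, $dz/z$, and $(\xi_1,\xi_2)=(4,2)$. Here $S_1=\N\setminus\{1\}$, $S_2=\N$, $V_1=0$ and $V_2=k\,dz/z^2$. The sets $A_1=\{0,2,3\}$ and $A_2=\{0,1\}\cup\{2\}$ are as in Lemma (2.1). Since $I=2$, Theorem (3.4) gives $W_X(P)=24-4=20$. As a check,
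$$W_z(1+z^4,z^2,z^3)=2z^2(z^4+3),$$
so there are four smooth Weierstrass points, each of weight one, and the total weight is $24=g^3-g$.

\bigskip
\goodbreak
\centerline{\bf References}
\bigskip
\frenchspacing
\item{1.} Cotterill, E., Feital, L., Martins, R.V.: Singular rational curves with points of nearly-maximal weight, arXiv:1705.02658 (2017)
\item{2.} Delgado, F.: Gorenstein curves and symmetry of the semigroup of values, Manuscripta Math. {\bf 61}, 285--296 (1988)
\item{3.} Esteves, E., Nogueira, P.: Generalized linear systems on curves and their Weierstrass points, arXiv:0905.1824 (2009)
\item{4.} Garcia, A., Lax, R.F.: Weierstrass weight of Gorenstein singularities with one or two branches, arXiv:alg-geom/9208003 (1992)
\item{5.} Garcia, A., Lax, R.F.: On canonical ideals, intersection numbers, and Weierstrass points on Gorenstein curves, J. Algebra {\bf 178}, 807--832 (1995)
\item{6.} Gatto, L.: Weight sequences versus gap sequences at singular points of Gorenstein curves, Geom. Dedicata {\bf 54}, 267--300 (1995)
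\item{7.} Rosenlicht, M.: Equivalence relations on algebraic curves, Ann. of Math. {\bf 56}, 169--191 (1952)
\item{8.} Serre, J.-P.: Groupes alg\'ebriques et corps de classes. Paris: Hermann 1959
\item{9.} St\"ohr, K.-O.: On the poles of regular differentials of singular curves, Bol. Soc. Brasil. Mat. {\bf 24}, 105--136 (1993)
\item{10.} Widland, C., Lax, R.F.: Weierstrass points on Gorenstein curves, Pac. J. Math. {\bf 142}, 197--208 (1990)

\bye
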